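# Relevant change points in high dimension: uniformly valid and optimal tests without spectral conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether the change $\delta$ in the mean of a $p$-dimensional time series satisfies $\|\delta\|_2^2/p\le\Delta$, when the time of the change is unknown. Quanz and Dette (2025) constructed a pivotal test under conditions which exclude weakly correlated coordinates and small changes, and which make their statistic asymptotically linear. We construct a test that has asymptotic level $\alpha$ uniformly, with no condition on $\delta$, on $\Delta$ or on the spectrum of the long-run covariance matrix. Its separation rate is optimal at every boundary point of the null hypothesis. Whenever the statistic is asymptotically normal, the level is exact, and slightly above the detection boundary the test attains the minimax power, including the constant. The main tool is a dimension-free tail inequality for studentized noncentral Gaussian quadratic forms. For the sparsity adjusted norm, we lower the required size of the nonzero $\delta_\ell^2$ from $n^{-1/2}$ times logarithmic factors to $\log(np)/n$.

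*Keywords:* high-dimensional time series, relevant hypotheses, $U$-statistics, uniform validity, minimax testing.

## 1. Introduction

When many time series are recorded together, a basic question is whether their mean vector has changed. Most of the high-dimensional literature tests whether the change $\delta\in\mathbb R^p$ is exactly zero. Jirak (2015) uses maxima of CUSUM statistics, and Wang et al. (2022) use self-normalized $U$-statistics. Gao et al. (2023), Wang et al. (2026) and Wu (2026) treat various forms of temporal and cross-sectional dependence.

A change can be real and still too small to matter. This leads to the *relevant hypotheses*
$$H_0:\ \theta/p\le\Delta\qquad\text{versus}\qquad H_1:\ \theta/p>\Delta,\qquad \theta:=\|\delta\|_2^2. \tag{1.1}$$
Hypotheses of this kind were studied by Dette and Gösmann (2018) for coordinatewise changes, and by Dette et al. (2020) and Bastian (2026) for functional data.

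The closest work is Quanz and Dette (2025), cited below as [QD]. Their Theorems 4.4 and 4.5 give a consistent, self-normalized, asymptotic level $\alpha$ test of (1.1). Let $\Gamma_1$ be the long-run covariance matrix, and let $\bar\Gamma$ be the sum of the entrywise absolute values of all autocovariance matrices. Their conditions include
$$\operatorname{tr}^2(\bar\Gamma)=O(\|\bar\Gamma\|_F^2),\qquad \|\bar\Gamma\|_F^2=O(\delta^\top\Gamma_1\delta),\qquad \operatorname{tr}(\bar\Gamma)=O(\theta). \tag{1.2}$$
The first fails for independent, identically distributed coordinates as soon as $p\to\infty$. The first two together make the quadratic part of the statistic negligible. The third excludes small changes, although these belong to $H_0$.

For two independent i.i.d. samples, where no change point has to be located, Blanchard and Fermanian (2021) give nonasymptotic tests for Gaussian or bounded data with arbitrary covariance. Extending Blanchard et al. (2018), they determine the Gaussian separation rate up to constants, for the worst direction of $\delta$. Chen et al. (2026) propose norm tests for independent samples based on sample splitting. We know of no test of (1.1) that combines validity for all spectra with exact level and optimal power in the regular cases.

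The obstacle is that, in the presence of large eigenvalues, the limit of the estimator of $\theta$ is a noncentral quadratic form whose noncentrality parameters cannot be estimated consistently. Wang (2026) describes a related obstruction to estimating power. Le Minh (2026) meets non-Gaussian limits for exchangeable arrays and switches to a conservative test by means of a diagnostic.

**Our main contributions.**

1) We give a test of (1.1) that is uniformly valid without any of the conditions (1.2), for nonlinear time series with four moments (Theorem 4.2). Under the assumptions of [QD] it remains valid and has strictly larger local power than their test (Proposition 4.3). Matching lower bounds show that its rate is optimal for each direction of $\delta$, and that its power is optimal in the regular cases (Theorem 4.4).

2) For the sparsity adjusted norm of [QD], we recover the support of $\delta$ at signal strength $\delta_\ell^2\gtrsim\log(np)/n$, and transfer the guarantees of Theorem 4.2 to that norm (Theorem 4.6).

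3) We prove that a studentized Gaussian quadratic form obeys the *exact* normal tail bound after a shift proportional to the largest eigenvalue (Theorem 4.1). The bound holds for every mean and covariance, so the noncentrality parameters need not be estimated.

Unlike [QD], we need a known lower bound $\tau$ on the relative length of the two regimes. The guarantees for the tests are asymptotic, and we make no claim about finite sample performance.

## 2. Testing for relevant changes under arbitrary covariance

### 2.1 Notation

We write $|x|$ and $\langle x,y\rangle$ for the Euclidean norm and inner product. For matrices, $\|A\|$ and $\|A\|_F$ are the spectral and Frobenius norms, and $\preceq$ is the semidefinite order. From now on $\|\xi\|_q$ is the $L^q$-norm of a random variable. The positive and negative parts of $x$ are $x_+$ and $x_-$, and $\Phi$ is the standard normal distribution function. We fix $\alpha\in(0,1/2)$ and put $z=\Phi^{-1}(1-\alpha)$.

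### 2.2 Statistical model

We observe
$$X_j=\begin{cases}\mu+e_j^{(1)},&1\le j\le k_0,\\ \mu+\delta+e_j^{(2)},&k_0<j\le n.\end{cases}$$
The errors $e_j^{(\nu)}=g_\nu(\varepsilon_j,\varepsilon_{j-1},\dots)$ are centered with finite fourth moments, and the $\varepsilon_j$ are i.i.d. We assume $\tau n\le k_0\le(1-\tau)n$ for a fixed known $\tau\in(0,1/2)$. All other parameters, including $p$ and $\Delta\ge0$, may depend on $n$ arbitrarily. In particular, $\delta=0$ is allowed.

Let $\Gamma_\nu=\sum_{h\in\mathbb Z}\operatorname{Cov}(e_0^{(\nu)},e_h^{(\nu)})$ and $\Gamma=\Gamma_1+\Gamma_2\ne0$. The scale of the problem is $\sigma_n=\sigma_n(\delta)$, where
$$\Omega=\frac{\Gamma_1}{k_0}+\frac{\Gamma_2}{n-k_0},\qquad \sigma_n^2(\delta)=4\delta^\top\Omega\delta+2\|\Omega\|_F^2 .$$

### 2.3 Test procedure

The procedure uses positive integers $K,J,m$ and a number $\omega>0$.

**Blocks.** Put $b=\lfloor n/(K+4J)\rfloor$ and cut the first $(K+4J)b$ observations into consecutive blocks of length $b$. Average the last $b-m$ observations of each block, and denote the averages by $Y_{1-2J},\dots,Y_{K+2J}$.

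The averages $Y_1,\dots,Y_K$ are used to estimate $\theta$. For $a,c\ge2$ with $a+c\le K$, let $I^-=\{1,\dots,a\}$ and $I^+=\{K-c+1,\dots,K\}$. Define
$$T(a,c)=\sum_{i\ne j\in I^-}\frac{\langle Y_i,Y_j\rangle}{a(a-1)}+\sum_{i\ne j\in I^+}\frac{\langle Y_i,Y_j\rangle}{c(c-1)}-2\sum_{i\in I^-,\,j\in I^+}\frac{\langle Y_i,Y_j\rangle}{ac},$$
$$Z(a,c)=\frac1c\sum_{i\in I^+}Y_i-\frac1a\sum_{i\in I^-}Y_i .$$

The $4J$ outer averages are used to estimate the noise. For $i=1,\dots,J$, let
$$D_{1,i}=\frac{Y_{2-2i}-Y_{1-2i}}{\sqrt2},\qquad D_{2,i}=\frac{Y_{K+2i}-Y_{K+2i-1}}{\sqrt2},\qquad D_i=\frac{D_{1,i}}{\sqrt a}+\frac{D_{2,i}}{\sqrt c},$$
and put
$$G(a,c)=\frac1J\big(\langle D_i,D_j\rangle\mathbf 1\{i\ne j\}\big)_{i,j=1}^J,\qquad N(a,c)=\Big(\frac1J\sum_{i=1}^J\langle Z(a,c),D_i\rangle^2\Big)^{1/2}.$$
The matrix $G(a,c)$ is defined for all $a,c\ge1$.

**Location.** Let $a_0=\lfloor\tau K/2\rfloor$. Let $\hat k$ maximize
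$$M(k)=\frac{k^2(K-k)^2}{K^4}\,T(k,K-k)$$
over $a_0\le k\le K-a_0$, and put $\hat M=M(\hat k)$ and $\hat f=\|G(K,K)\|_F$. We discard a window around $\hat k$ by setting
$$\hat w=\omega\Big(1+K\sqrt{\hat f/\hat M}\Big),\qquad \hat a=\max\{a_0,\hat k-\lceil\hat w\rceil\},\qquad \hat c=\max\{a_0,K-\hat k-\lceil\hat w\rceil\},$$
with $\hat w=\infty$ if $\hat M\le0$. Write $\hat T,\hat N,\hat G$ for the values of $T,N,G$ at $(\hat a,\hat c)$.

**Decision.** Define
$$q(x,y)=\sqrt{\max\{4x^2-2y^2,\,2y^2\}},\qquad \kappa(z)=5z\max\{z,1\},$$
and put $\hat s=q(\hat N,\|\hat G\|_F)$ and $\hat\lambda=\|\hat G\|$. We reject $H_0$ whenever
$$\underline\theta_n:=\hat T-z\hat s-\kappa(z)\hat\lambda>p\Delta. \tag{2.1}$$

**Remark 2.1.** (a) For a strong signal the discarded window is a vanishing fraction of the sample. If the signal is too weak to be located, only the two ends of the sample are used. The width varies continuously in between, which is why the estimation of $k_0$ causes no asymptotic bias at any signal strength.

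(b) The statistic $T$ is that of Chen and Qin (2010), applied to block averages. Locating a change by a $U$-statistic follows Wang and Shao (2023), and the ends of the sample are also used by Gao et al. (2023). Estimating a spectrum from a Gram matrix with deleted diagonal goes back to Koltchinskii and Giné (2000). Estimated spectral and Frobenius norms also enter the critical value of Blanchard and Fermanian (2021).

## 3. Relevant hypotheses for the sparsity adjusted norm

Let $S=\{\ell:\delta_\ell\ne0\}$. To measure the change per affected coordinate, [QD] also consider
$$H_0:\ \theta\le|S|\Delta\qquad\text{versus}\qquad H_1:\ \theta>|S|\Delta. \tag{3.1}$$
We estimate $S$ by a vote among blocks, in the spirit of the median of means (Nemirovsky and Yudin, 1983). No variance has to be estimated.

Put $L=\lceil13\log(np)\rceil$ and $d=\lfloor\tau n/(2L)\rfloor$. Cut the first $2dL$ observations into $L$ blocks of length $2d$, and do the same with the last $2dL$ observations. Let $V_i\in\mathbb R^p$ be the average over the second half of the $i$th right block, minus the average over the second half of the $i$th left block. Define
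$$\hat S=\Big\{\ell:\ \#\{i:V_{i,\ell}>0\}\ge\tfrac34L\ \text{ or }\ \#\{i:V_{i,\ell}<0\}\ge\tfrac34L\Big\}.$$
We compute $\underline\theta_n$ from the coordinates in $\hat S$, and reject the null hypothesis in (3.1) whenever
$$\hat S\neq\emptyset\quad\text{and}\quad\underline\theta_n>|\hat S|\Delta. \tag{3.2}$$

## 4. Main results

We first state the Gaussian inequality behind the critical value in (2.1), and then turn to the two tests. The proofs are in the appendix.

### 4.1 A tail inequality for studentized quadratic forms

**Theorem 4.1.** *Let $Z\sim\mathcal N(\delta,\Sigma)$ in any dimension, with arbitrary $\delta$ and $\Sigma\ne0$. For every $z>0$,*
$$\mathbb P\Big(|Z|^2-\operatorname{tr}\Sigma-|\delta|^2>z\,q\big(|\Sigma^{1/2}Z|,\|\Sigma\|_F\big)+\kappa(z)\|\Sigma\|\Big)\le1-\Phi(z).$$

We have not optimized $\kappa$, but the shift cannot be dropped. Take $\Sigma=\operatorname{diag}(1,\epsilon)$ and $\delta=(0,\epsilon^{-1/2})$, and let $\epsilon\to0$. The event without the shift becomes $\{\zeta_1^2-1+2\zeta_2>z\sqrt{4\zeta_1^2+2}\}$, with independent standard normal $\zeta_1,\zeta_2$. It contains $\{|\zeta_1|\le\frac12,\ 2\zeta_2>\sqrt3z+1\}$, whose probability exceeds $1-\Phi(z)$ for large $z$.

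### 4.2 Guarantees for the test of Section 2

Let $e_j^{(\nu)*}$ be obtained from $e_j^{(\nu)}$ by replacing $\varepsilon_0$ with an independent copy, as in Wu (2005).

**Assumption 4.1.**

* **(A1)** There is a summable sequence $(\psi_j)_{j\ge0}$, not depending on $n$, such that for all $u\in\mathbb R^p$, $j\ge0$ and $\nu=1,2$,
$$\|u^\top(e_j^{(\nu)}-e_j^{(\nu)*})\|_4\le\psi_j\,(u^\top\Gamma u)^{1/2}.$$
* **(A2)** $J\to\infty$, $\omega\to\infty$, $J+\omega=o(K)$ and $Km=o(n)$.
* **(A3)** $K^2\Psi_m\operatorname{tr}(\Gamma)/\|\Gamma\|_F\to0$, where $\Psi_m=\sum_{j>m}\psi_j$.

None of these conditions involves $\delta$ or $\Delta$. Condition (A1) is preserved by every linear map of the data, so it does not restrict the spectrum. It holds for all linear images of vectors of independent, possibly nonlinear, series whose dependence coefficients have a common summable bound and whose long-run variances are bounded below. This includes the models simulated in [QD].

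Since $\operatorname{tr}(\Gamma)/\|\Gamma\|_F\le\sqrt p$, condition (A3) only asks that the gaps between blocks be long enough. It is void for independent data. If $\psi_j$ decays geometrically, the choice $J=\omega=\lceil\log n\rceil$, $K=J^2$, $m=\lceil n/J^3\rceil$ covers every $\Gamma$ with $\log p=o(n/\log^3n)$.

**Theorem 4.2.** *Let Assumption 4.1 hold.*

*(i) (Validity.) $\limsup_{n\to\infty}\mathbb P(\underline\theta_n>\theta)\le\alpha$. In particular, the test (2.1) has asymptotic level $\alpha$.*

*(ii) (Rate.) $|\hat T-\theta|+\hat s+\hat\lambda=O_{\mathbb P}(\sigma_n)$. Hence the rejection probability tends to $1$ if $(\theta-p\Delta)/\sigma_n\to\infty$, and to $0$ if $(\theta-p\Delta)/\sigma_n\to-\infty$.*

*(iii) (Exactness.) If $\|\Omega\|=o(\sigma_n)$, then $(\hat T-\theta)/\hat s\to\mathcal N(0,1)$ in distribution and $\hat\lambda/\hat s\to0$ in probability. If moreover $\theta-p\Delta=o(\sigma_n)$, the rejection probability tends to $\alpha$.*

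*(iv) (Power.) If $\|\Omega\|=o(\sigma_n)$ and $\omega^2\|\Omega\|_F=o(\theta)$, then*
$$\mathbb P(\underline\theta_n>p\Delta)=\Phi\Big(\frac{\theta-p\Delta}{\sigma_n}-z\Big)+o(1).$$

Part (i) holds along every sequence of parameters. It therefore holds uniformly over all $\mu$, $\delta$, $k_0$ and all error laws satisfying (A1) with a given $(\psi_j)$, provided (A2) holds and $K^2\Psi_m\sqrt p\to0$.

Condition (A1) is of a different type from the dependence conditions of [QD]. The next result shows that their setting is also covered. We use only the following two consequences of their Assumption 4.3.

* **(Q1)** The errors form one stationary sequence $(e_j)$, $\delta^\top\Gamma\delta>0$, and $\operatorname{tr}(\bar\Gamma)=O(\min\{\theta,(\delta^\top\Gamma\delta)^{1/2}\})$.
* **(Q2)** For some $\gamma>0$, the process $(n\delta^\top\Gamma_1\delta)^{-1/2}\sum_{j\le nt}\delta^\top e_j$, $t\in[0,1]$, can be coupled to a standard Brownian motion with uniform error $o_{\mathbb P}(n^{-\gamma})$.

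The bound in (Q1) follows from (1.2), and (Q2) is the conclusion of [QD, Theorem 4.1].

**Proposition 4.3.** *Suppose that (Q1), (Q2) and (A2) hold and that $K=n^{o(1)}$. Then $\|\Omega\|=o(\sigma_n)$ and $\omega^2\|\Omega\|_F=o(\theta)$, and all conclusions of Theorem 4.2 hold.*

For the lower bounds, let the errors be independent with laws $\mathcal N(0,\Gamma_\nu)$. This model satisfies (A1). Fix any sequence $\Gamma_1,\Gamma_2,k_0,\delta_0$ with $|\delta_0|^2=p\Delta$, and consider the alternatives
$$\mathcal A_n(t)=\big\{(\mu,\delta):\ |\delta|^2\ge p\Delta+t\sigma_n(\delta),\ \ \tfrac12\le\sigma_n(\delta)/\sigma_n(\delta_0)\le2\big\}.$$

**Theorem 4.4.** *Let $\varphi_n$ be tests, possibly depending on $\Gamma_1,\Gamma_2,k_0,\delta_0$, with $\limsup\mathbb E_{0,\delta_0}\varphi_n\le\alpha$. Put $\pi_n(t)=\inf_{\mathcal A_n(t)}\mathbb E_{\mu,\delta}\varphi_n$.*

*(a) If $0<t_n\to0$, then $\limsup\pi_n(t_n)\le\alpha$.*

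*(b) If $\|\Omega\|=o(\sigma_n(\delta_0))$, then $\limsup\pi_n(t)\le\Phi(t-z)$ for every $t>0$.*

By (a), the rate in Theorem 4.2(ii) cannot be improved. By Theorem 4.2(iv), the test (2.1) attains the bound in (b) whenever $\omega^2\|\Omega\|_F=o(p\Delta)$. Here $\|\Omega\|_F$ is the order of the smallest detectable $\theta$, and $\omega$ may diverge arbitrarily slowly.

**Remark 4.5.** (a) Suppose that the assumptions of [QD] hold and $(\theta-p\Delta)/\sigma_n\to t\in(0,\infty)$. The limiting power of their test is $\mathbb P(\zeta+t>q_{1-\alpha}\mathbb V)$. Here $\zeta$ is standard normal, $\mathbb V$ is their nondegenerate limiting self-normalizer, independent of $\zeta$, and $q_{1-\alpha}$ is their critical value. By the uniqueness part of the Neyman–Pearson lemma, this is strictly less than $\Phi(t-z)$.

(b) Let $\Gamma_1=\Gamma_2=I_p$ and $p\to\infty$, so that (1.2) fails. Theorem 4.2(iii) applies for every $\delta$, including $\delta=0$, and gives asymptotically exact two-sided confidence intervals for $\theta$.

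(c) Let $\Gamma_1=\Gamma_2=I_p+\mathbf 1\mathbf 1^\top$, $\delta\perp\mathbf 1$, $\theta\asymp p$ and $p\ge n$. Again (1.2) fails, and now $\|\Omega\|\asymp\sigma_n$. The test (2.1) is valid and resolves $\theta/p$ at rate $1/n$. The worst-direction rate $(\sqrt{\theta\|\Omega\|}+\|\Omega\|_F)/p$ of Blanchard and Fermanian (2021) is $n^{-1/2}$ in this example. In such cases our test may be conservative, and we claim only the one-sided confidence bound.

### 4.3 Guarantees for the test of Section 3

**Theorem 4.6.** *Suppose that (A1) holds, that $\Gamma_{\ell\ell}>0$ for all $\ell$, and that $d\to\infty$ and $pL\Psi_d^4\to0$. If*
$$\delta_\ell^2\ge110\,\Gamma_{\ell\ell}\,\frac{\log(np)}{\tau n}\qquad\text{for all }\ell\in S, \tag{4.1}$$
*then $\mathbb P(\hat S=S)\to1$. Suppose in addition that $S\ne\emptyset$ and that (A2) and (A3) hold for the coordinates in $S$. Then Theorem 4.2 holds for the test (3.2), with $p$ replaced by $|S|$ and with $\delta$ and $\Omega$ restricted to $S$.*

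**Remark 4.7.** (a) Theorems 4.7 and 4.8 of [QD] require $\delta_\ell^2\gtrsim(\log p\,\log|S|)^{3/2}/\sqrt n$, under dependence conditions that are not directly comparable with (A1). For geometric $\psi_j$, our conditions on $d$ hold if $\log^2p=o(n)$.

(b) The order in (4.1) is optimal when $p$ grows at least polynomially. Take independent $\mathcal N(0,I_p)$ errors, a fixed $\Delta>0$, $p\to\infty$ and $\log p=o(n)$. The vector $\delta=(\sqrt{3\Delta/2},0,\dots,0)$ is an alternative in (3.1). Adding $h=\sqrt{\log p/(2n)}$ to any other coordinate moves it into the null hypothesis for large $n$. The uniform mixture of these $p-1$ null laws has $\chi^2$-divergence $(e^{h^2(n-k_0)}-1)/(p-1)\to0$ from the law under $\delta$. Hence no test that is uniformly valid for entries of size $h$ has nontrivial power at $\delta$.

## Appendix: Proofs

### A.1 Proof of Theorem 4.1

We use two known results.

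* **Gozlan et al. (2017).** If $\zeta$ is a standard Gaussian vector and $g$ is a real convex function with $\mathbb Ee^{g(\zeta)}\le1$, then $\mathbb P(g(\zeta)>z^2/2)\le1-\Phi(z)$ for all $z>0$. They derive this from Ehrhard's inequality.
* **Harris's inequality** (see Esary et al., 1967). If $F_1\ge0$ is a coordinatewise nondecreasing and $F_2\ge0$ a coordinatewise nonincreasing function of independent real variables, then $\mathbb EF_1F_2\le\mathbb EF_1\,\mathbb EF_2$.

The first has the following consequence for convex $g=g(\zeta)$ and $v,\lambda>0$:
$$\log\mathbb Ee^{ug}\le ux_0+\frac{u^2v^2}{2(1-2\lambda u)}\ \ \text{for }0<u<\frac1{2\lambda}\quad\Longrightarrow\quad\mathbb P(g>x_0+zv+z^2\lambda)\le1-\Phi(z). \tag{A.1}$$
To see this, take $u=z/(v+2\lambda z)$ and apply the result to $ug$ minus the stated bound on $\log\mathbb Ee^{ug}$.

Let $\lambda_i$ be the positive eigenvalues of $\Sigma$, and put $\lambda=\|\Sigma\|$. The corresponding coordinates of $Z$ are $\sqrt{\lambda_i}(\beta_i+\zeta_i)$, with constants $\beta_i$ and independent standard normal $\zeta_i$. Let $\chi_i=(\beta_i+\zeta_i)^2-1-\beta_i^2$, and define
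$$X=\sum_i\lambda_i\chi_i,\qquad R=\sum_i\lambda_i^2\chi_i,\qquad s^2=\sum_i\lambda_i^2(2+4\beta_i^2)=4\delta^\top\Sigma\delta+2\|\Sigma\|_F^2.$$
Then
$$X=|Z|^2-\operatorname{tr}\Sigma-|\delta|^2,\qquad 4Z^\top\Sigma Z-2\|\Sigma\|_F^2=s^2+4R,\qquad \mathbb ER=0,\qquad \mathbb ER^2\le\lambda^2s^2.$$
For $t<1/2$, the standard computation (compare Laurent and Massart, 2000) gives
$$\log\mathbb Ee^{t\chi_i}=-\tfrac12\log(1-2t)-t+\frac{2\beta_i^2t^2}{1-2t}\le\frac{t^2(1+2\beta_i^2)}{1-2t_+}. \tag{A.2}$$
Hence, for $0<u<1/(2\lambda)$ and $t>0$,
$$\log\mathbb Ee^{uX}\le\frac{u^2s^2}{2(1-2\lambda u)},\qquad\log\mathbb Ee^{-tR}\le\frac{t^2\lambda^2s^2}2.$$

*Case $s<4z\lambda$.* The function $X$ is convex in $\zeta$, so (A.1) gives $\mathbb P(X>zs+z^2\lambda)\le1-\Phi(z)$. Since $zs+z^2\lambda\le5z^2\lambda$ and $q\ge0$, the claim follows.

*Case $s\ge4z\lambda$.* We have
$$q(|\Sigma^{1/2}Z|,\|\Sigma\|_F)\ge\sqrt{(s^2-4R_-)_+}\ge s-4R_-/s.$$
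The event in the theorem therefore implies $g>zs+\kappa(z)\lambda$, where
$$g=X+\frac{4z}sR_-=\max\Big\{X,\ \sum_i\lambda_i\Big(1-\frac{4z\lambda_i}s\Big)\chi_i\Big\}.$$
All coefficients on the right are nonnegative, so $g$ is convex in $\zeta$.

As functions of the independent variables $\chi_i$, $X$ is nondecreasing and $R_-$ is nonincreasing. With $t=4zu/s$, Harris's inequality gives $\mathbb Ee^{ug}\le\mathbb Ee^{uX}\,\mathbb Ee^{tR_-}$. Moreover, $e^{tR_-}\le e^{-tR}+tR_+$ and $\mathbb ER_+=\frac12\mathbb E|R|\le\lambda s/2$. Therefore
$$\mathbb Ee^{tR_-}\le e^{8z^2\lambda^2u^2}+2z\lambda u\le\exp(8z^2\lambda^2u^2+2z\lambda u).$$
Thus (A.1) applies with $x_0=2z\lambda$ and $v^2=s^2+16z^2\lambda^2$. Since $v\le s+8z^2\lambda^2/s\le s+2z\lambda$, we obtain
$$\mathbb P\big(g>zs+(2z+3z^2)\lambda\big)\le1-\Phi(z).$$
Finally, $2z+3z^2\le\kappa(z)$. ∎

For later use, the identity in (A.2) and the bound on $\mathbb ER^2$ show that
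$$\lambda/s\to0\quad\Longrightarrow\quad X/s\to\mathcal N(0,1)\text{ in distribution and }R/s^2\to0\text{ in probability}. \tag{A.3}$$

### A.2 Auxiliary results

In this section Assumption 4.1 holds, $n$ is large, and $C$ denotes constants depending only on $\tau$ and $(\psi_j)$. All statistics are translation invariant, so we take $\mu=0$. Put
$$\Sigma_*=\Gamma/n,\qquad f=\|\Sigma_*\|_F,\qquad r^2=\delta^\top\Sigma_*\delta+f^2.$$
Since $\Sigma_*\preceq\Omega\preceq\Sigma_*/\tau$, we have $\sigma_n\asymp r$. Also $r\le\sqrt{\theta f}+f$.

Say that a random vector $\xi$ is *dominated* by $A\succeq0$ if $\|u^\top\xi\|_4^2\le u^\top Au$ for all $u$. Let $\xi,\xi'$ be independent and dominated by $A,A'$, and let $B\succeq0$. Then
$$\|\xi^\top B\xi\|_2\le\operatorname{tr}(BA),\qquad\|\langle\xi,\xi'\rangle\|_4^2\le\operatorname{tr}(AA'). \tag{A.4}$$
The first bound is Minkowski's inequality in an eigenbasis of $B$. The second follows from the first by conditioning on $\xi$. Expanding the fourth power shows that a sum of independent centered vectors dominated by $A_i$ is dominated by $3\sum_iA_i$.

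Let $k_*$ be the index of the block containing $X_{k_0}$. Then $k_*/K-k_0/n\to0$. We can write $Y_i=t_i\delta+E_i$ with $E_i$ centered, where $t_i=0$ for $i<k_*$, $t_{k_*}\in[0,1]$, and $t_i=1$ for $i>k_*$. Call a pair $(a,c)$ *pure* if $a_0\le a<k_*$ and $a_0\le c\le K-k_*$. The pair $(a_0,a_0)$ is pure.

**Lemma A.1.** *There are independent centered vectors $\tilde E_i$, dominated by $CK\Sigma_*$, such that $E_i-\tilde E_i$ is dominated by $C\Psi_m^2K\Sigma_*$. Those with $i<k_*$ are identically distributed, as are those with $i>k_*$. Their respective covariances $\Sigma_1,\Sigma_2$ satisfy $\pm(b\Sigma_\nu-\Gamma_\nu)\preceq o(1)\Gamma$.*

*Proof.* We use the usual $m$-dependent approximation (Liu and Lin, 2009). Fix $u$ and $\nu$, and put
$$x_j=u^\top e_j^{(\nu)},\qquad x_j^{[l]}=\mathbb E[x_j\mid\varepsilon_{j-l},\dots,\varepsilon_j],\qquad x_j^{[-1]}=0.$$
For fixed $l$, the variables $x_j^{[l]}-x_j^{[l-1]}$ are reverse martingale differences in $j$, with $L^4$-norm at most $\psi_l(u^\top\Gamma u)^{1/2}$. Apply Burkholder's inequality and sum over the lags. For every finite index set $I$ and every $l\ge-1$, this gives
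$$\Big\|\sum_{j\in I}(x_j-x_j^{[l]})\Big\|_4\le C\Psi_l\,(|I|\,u^\top\Gamma u)^{1/2}. \tag{A.5}$$
Next decompose $x_j$ into its orthogonal martingale increments along $\sigma(\varepsilon_i:i\le k)$, $k\le j$. This gives $|\operatorname{Cov}(x_0,x_h)|\le\sum_l\psi_l\psi_{l+|h|}\,u^\top\Gamma u$, which is summable in $h$. For intervals $I$ with $|I|\to\infty$, it follows that, uniformly in $u$,
$$\Big||I|^{-1}\operatorname{Var}\Big(\sum_{j\in I}x_j\Big)-u^\top\Gamma_\nu u\Big|\le o(1)\,u^\top\Gamma u. \tag{A.6}$$
Define $\tilde E_i$ by replacing each error $e_j^{(\nu)}$ in $E_i$ with $\mathbb E[e_j^{(\nu)}\mid\varepsilon_{j-m},\dots,\varepsilon_j]$. Then $\tilde E_i$ depends only on the innovations in block $i$. The claims follow from (A.5) and (A.6), because $b\sim n/K$, $m=o(b)$ and $\Psi_m\to0$. In block $k_*$, the two regimes are bounded separately. ∎

We now bound maxima by roots of sums of squares, and use the Cauchy–Schwarz inequality, (A.4) with $B=I_p$, and (A3). This yields
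$$\max_i|\langle\delta,E_i-\tilde E_i\rangle|=O_{\mathbb P}(K\Psi_mr)=o_{\mathbb P}(r),$$
$$\max_{i,j}|\langle E_i,E_j\rangle-\langle\tilde E_i,\tilde E_j\rangle|=O_{\mathbb P}(K^2\Psi_m\operatorname{tr}\Sigma_*)=o_{\mathbb P}(f).$$
Each of $T$, $\langle Z,D_i\rangle$ and $\langle D_i,D_j\rangle$ is a linear combination of products $\langle Y_k,Y_l\rangle$ with bounded sum of absolute coefficients. The $D_i$ do not involve $\delta$. We conclude:

**(R)** Replacing $E_i$ by $\tilde E_i$ changes $T$ and $N$ by $o_{\mathbb P}(r)$, and $G$ by $o_{\mathbb P}(f)$ in Frobenius norm, uniformly in $(a,c)$.

In the rest of Sections A.2 and A.3, the quantities $T,Z,N,G,D_i,D_{\nu,i}$ are computed from $t_i\delta+\tilde E_i$. The function $M$ and all quantities with hats are computed from the data.

**Lemma A.2.** *Let $a,c\in[a_0,K]$ be deterministic and put $\Sigma=\Sigma_1/a+\Sigma_2/c$. Then $\Sigma_*/C\preceq\Sigma\preceq C\Sigma_*$, and*
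$$\|G\|_F=\|\Sigma\|_F+o_{\mathbb P}(f),\qquad\|G\|\ge\|\Sigma\|-o_{\mathbb P}(f),\qquad\mathbb E\|G\|^4\le C\big(\|\Sigma\|^2f^2+f^4/J\big).$$
*If $(a,c)$ is pure, then also $N^2=Z^\top\Sigma Z\,(1+o_{\mathbb P}(1))$.*

*Proof.* The comparison of $\Sigma$ with $\Sigma_*$ follows from Lemma A.1. The $D_i$ are i.i.d. and centered, have covariance $\Sigma$, and are dominated by $C\Sigma$. By (A.4), $\mathbb E\langle D_1,D_2\rangle^4\le Cf^4$. Recall that a $U$-statistic of order two in $J$ variables has variance at most $2/J$ times the second moment of its kernel. The kernel $\langle D_1,D_2\rangle^2$ has mean $\|\Sigma\|_F^2$, which gives the claim on $\|G\|_F$.

Let $u_1$ be a leading unit eigenvector of $\Sigma$, and put $x_i=u_1^\top D_i/\|\Sigma\|^{1/2}$. Then $\mathbb Ex_i^2=1$ and $\|x_i\|_4\le C$. The kernel $x_1x_2\langle D_1,D_2\rangle$ has mean $|\Sigma u_1|^2/\|\Sigma\|=\|\Sigma\|$ and second moment at most $Cf^2$. Hence $x^\top Gx/J=\|\Sigma\|+o_{\mathbb P}(f)$, while $|x|^2/J\to1$ in probability. This gives the lower bound on $\|G\|$.

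In the expansion of $J^4\,\mathbb E\operatorname{tr}G^4$, every term with four distinct indices equals $\operatorname{tr}\Sigma^4\le C\|\Sigma\|^2f^2$. There are at most $2J^3$ other nonzero terms, and each is at most $Cf^4$ by Hölder's inequality. This bounds $\mathbb E\|G\|^4$.

Finally, $Z$ is independent of the $D_i$. Given $Z$, the variable $N^2$ has mean $Z^\top\Sigma Z$ and variance at most $C(Z^\top\Sigma Z)^2/J$. ∎

Define
$$U^-(a)=\sum_{i=1}^a\tilde E_i,\qquad Q^-(a)=\sum_{1\le i\ne j\le a}\langle\tilde E_i,\tilde E_j\rangle,$$
and define $U^+(c)$ and $Q^+(c)$ in the same way from the indices $K-c+1,\dots,K$. All four are martingales. Doob's $L^2$-inequality and (A.4) give
$$\max_{k\le K}|\langle\delta,U^\pm(k)\rangle|=O_{\mathbb P}(Kr),\qquad\max_{k\le K}|Q^\pm(k)|=O_{\mathbb P}(K^2r). \tag{A.7}$$

**Lemma A.3.** *The pair $(\hat a,\hat c)$ is pure with probability tending to one. There are deterministic pure pairs $(a_n,c_n)$ with $|\hat a-a_n|+|\hat c-c_n|=o_{\mathbb P}(K)$. If $\omega^2f=o(\theta)$, then $a_nb\sim k_0$ and $c_nb\sim n-k_0$.*

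*Proof.* For $a_0\le k\le K-a_0$, write
$$T(k,K-k)=\sum_{i\ne j}v_{ij}\langle t_i\delta+\tilde E_i,\,t_j\delta+\tilde E_j\rangle.$$
The weights satisfy $|v_{ij}|\le C/K^2$ and depend only on the sides of $k$ on which $i$ and $j$ lie. We consider three parts of this sum.

* The part quadratic in $\tilde E$ is a combination of $Q^-(k)$, $Q^+(K-k)$ and $Q^-(K)$ with coefficients $O(K^{-2})$.
* In the linear part, the coefficient of $\langle\delta,\tilde E_i\rangle$ is $O(1/K)$ and is constant in $i$ on each of at most four intervals.
* The deterministic part is $\theta\{(\bar t^+-\bar t^-)^2+O(1/K)\}$, where $\bar t^\pm$ is the average of the $t_i$ over $I^\pm$.

Put $h(k)=\min(k,k_*)\,(K-\max(k,k_*))/K^2$. Then (A.7) and (R) give
$$\max_k|M(k)-\theta h(k)^2|=O_{\mathbb P}(r+\theta/K). \tag{A.8}$$
Directly from the definition of $h$,
$$h(k_*)\ge1/C,\qquad h(k_*)^2-h(k)^2\ge|k-k_*|/(CK). \tag{A.9}$$
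Lemmas A.1 and A.2 with $a=c=K$, together with (R), show that $\hat f/f\to1$ in probability.

Define $(a_n,c_n)$ like $(\hat a,\hat c)$, with $k_*$ in place of $\hat k$ and with
$$w_n=\omega\big(1+Kh(k_*)^{-1}\sqrt{f/\theta}\big)\in(0,\infty]$$
in place of $\hat w$. This pair is pure. If $\omega^2f=o(\theta)$, then $w_n=o(K)$, which gives the last claim. For the other claims we may pass to subsequences, so two cases suffice.

If $\theta/f$ is bounded, then $r=O(f)$ and $\hat M=O_{\mathbb P}(f)$ by (A.8). Hence $w_n/K\to\infty$, and $\hat w/K\to\infty$ in probability. Both pairs then equal $(a_0,a_0)$ with probability tending to one.

If $\theta/f\to\infty$, put $\epsilon_n=1/K+\sqrt{f/\theta}\to0$. The error in (A.8) is $O_{\mathbb P}(\theta\epsilon_n)$. Thus $\hat M/(\theta h(k_*)^2)\to1$ and $\hat w/w_n\to1$ in probability, and (A.9) gives $|\hat k-k_*|=O_{\mathbb P}(K\epsilon_n)$. Since $w_n\ge\omega K\epsilon_n$ and $\omega\to\infty$, we have $|\hat k-k_*|<\hat w$ with probability tending to one. On this event $(\hat a,\hat c)$ is pure. Finally, $|\hat a-a_n|$ and $|\hat c-c_n|$ are both at most
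$$|\hat k-k_*|+|\min(\hat w,K)-\min(w_n,K)|+1=o_{\mathbb P}(K).\qquad∎$$

From now on, $T,Z,N,G$ and $\Sigma$ without arguments refer to the pair $(a_n,c_n)$.

**Lemma A.4.** *$\hat T-T=o_{\mathbb P}(r)$, $\hat N-N=o_{\mathbb P}(r)$ and $\|\hat G-G\|_F=o_{\mathbb P}(f)$.*

*Proof.* Let $\mathcal R$ be the rectangle of pure pairs with $|a-a_n|\le\eta_nK$ and $|c-c_n|\le\eta_nK$. By Lemma A.3 we can choose $\eta_n\to0$ so that $\mathbb P((\hat a,\hat c)\in\mathcal R)\to1$. By (R), it suffices to bound the oscillations of the three statistics over $\mathcal R$. Note that $a/a_n\to1$ and $c/c_n\to1$ uniformly on $\mathcal R$.

For pure pairs, $Z(a,c)=\delta+U^+(c)/c-U^-(a)/a$ and
$$T(a,c)-\theta=2\Big\langle\delta,\frac{U^+(c)}c-\frac{U^-(a)}a\Big\rangle+\frac{Q^-(a)}{a(a-1)}+\frac{Q^+(c)}{c(c-1)}-\frac{2\langle U^-(a),U^+(c)\rangle}{ac}. \tag{A.10}$$
By Doob's inequality and (A.4), $\langle\delta,U^\pm\rangle$ oscillates by $O_{\mathbb P}(\sqrt{\eta_n}Kr)$ and $Q^\pm$ by $O_{\mathbb P}(\sqrt{\eta_n}K^2f)$. On $\mathcal R$ the processes $U^-$ and $U^+$ are independent. Applying Doob's inequality in each index in turn shows that $\langle U^-(a),U^+(c)\rangle$ is $O_{\mathbb P}(K^2f)$ and oscillates by $O_{\mathbb P}(\sqrt{\eta_n}K^2f)$. With (A.7), this proves the claim on $T$.

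Next, $G(a,c)=G_{11}/a+(G_{12}+G_{21})/\sqrt{ac}+G_{22}/c$, where $G_{\nu\nu'}$ has entries $\langle D_{\nu,i},D_{\nu',j}\rangle\mathbf 1\{i\ne j\}/J$. By (A.4), $\|G_{\nu\nu'}\|_F=O_{\mathbb P}(Kf)$. This proves the claim on $G$.

For $N$, define seminorms by $|x|_{(\nu)}^2=(JK)^{-1}\sum_i\langle x,D_{\nu,i}\rangle^2$. If $x$ is independent of the $D_{\nu,i}$, then $\mathbb E|x|_{(\nu)}^2\le C\,\mathbb E\,x^\top\Sigma_*x$. Hence $|Z|_{(\nu)}=O_{\mathbb P}(r)$. Doob's inequality, applied conditionally on the $D_{\nu,i}$, shows that in these seminorms $U^\pm$ is $O_{\mathbb P}(Kf)$ and oscillates by $O_{\mathbb P}(\sqrt{\eta_n}Kf)$. By Minkowski's inequality, uniformly on $\mathcal R$,
$$|N(a,c)-N|\le\sum_{\nu=1,2}\big(C|Z(a,c)-Z|_{(\nu)}+o(1)|Z|_{(\nu)}\big)=o_{\mathbb P}(r).\qquad∎$$

Put $s^2=4\delta^\top\Sigma\delta+2\|\Sigma\|_F^2$, so that $s\asymp r\asymp\sigma_n$, and let $Z^\circ\sim\mathcal N(\delta,\Sigma)$. For the statistic alone, Gaussian comparisons like the following were obtained by Wang and Xu (2022) and Huang et al. (2023). We need a joint version that includes the studentizing term.

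**Lemma A.5.** *The vectors*
$$A_n=\Big(\frac{T-\theta}s,\ \frac{Z^\top\Sigma Z}{s^2}\Big),\qquad A_n^\circ=\Big(\frac{|Z^\circ|^2-\operatorname{tr}\Sigma-\theta}s,\ \frac{Z^{\circ\top}\Sigma Z^\circ}{s^2}\Big)$$
*are tight, and the difference of their characteristic functions tends to zero pointwise.*

*Proof.* Write $Z=\delta+\sum_i\xi_i$, with $\xi_i=-\tilde E_i/a_n$ on $I^-$ and $\xi_i=\tilde E_i/c_n$ on $I^+$. Realize $Z^\circ=\delta+\sum_i\xi_i^\circ$, where the $\xi_i^\circ$ are independent centered Gaussian vectors with the same covariances, independent of the $\xi_i$. Each family has at most $K$ members, all dominated by $C\Sigma/K$.

For symmetric $B$, let
$$F_B(\xi)=2\sum_i\delta^\top B\xi_i+\sum_{i\ne j}\xi_i^\top B\xi_j.$$
By (A.10) and (A.7), $T-\theta=F_{I_p}(\xi)+O_{\mathbb P}(r/K)$. Since $\sum_i\operatorname{Var}|\xi_i^\circ|^2=2\sum_i\|\operatorname{Cov}\xi_i\|_F^2\le Cf^2/K$, we have
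$$|Z^\circ|^2-\operatorname{tr}\Sigma-\theta=F_{I_p}(\xi^\circ)+o_{\mathbb P}(s).$$
By (A.4), $\sum_i\operatorname{Var}(\xi_i^\top\Sigma\xi_i)\le Cf^4/K$. Hence
$$Z^\top\Sigma Z=\delta^\top\Sigma\delta+\|\Sigma\|_F^2+F_\Sigma(\xi)+o_{\mathbb P}(s^2),$$
and the same holds for $Z^\circ$ and $\xi^\circ$. The variances of $F_{I_p}$ and $F_\Sigma$ are at most $s^2$ and $s^4$, which gives tightness.

It remains to compare $\mathbb E\exp(\mathrm iF_B)$ for the two families, where $B=y_1I_p/s+y_2\Sigma/s^2$ with fixed real $y_1,y_2$. This matrix commutes with $\Sigma$, and $\|B\|=O(1/s)$. We use Lindeberg's method and replace $\xi_i$ by $\xi_i^\circ$ one index at a time.

The function $F_B$ is affine in its $i$th argument, with slope $2BW_i$. Here $W_i$ is $\delta$ plus the sum of the other current vectors, and is independent of $\xi_i$ and $\xi_i^\circ$. The first two moments of $\xi_i$ and $\xi_i^\circ$ agree. By Taylor's formula and domination, one replacement therefore costs at most
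$$C\,\mathbb E\big(\|B\|^2\,W_i^\top\Sigma W_i/K\big)^{3/2}.$$
The vector $W_i-\delta$ is dominated by $C\Sigma$, so (A.4) gives $\|W_i^\top\Sigma W_i\|_2\le Cs^2$. The total cost is $O(K^{-1/2})$. ∎

### A.3 Proof of Theorem 4.2

The function $q$ is continuous and positively homogeneous. Lemmas A.2, A.4 and A.5 therefore give
$$\hat T=T+o_{\mathbb P}(s),\qquad\hat s=q(|\Sigma^{1/2}Z|,\|\Sigma\|_F)+o_{\mathbb P}(s),\qquad\|\Sigma\|-o_{\mathbb P}(s)\le\hat\lambda=O_{\mathbb P}(s). \tag{A.11}$$
Part (ii) follows from (A.11) and the tightness of $A_n$.

For the other parts we may pass to a subsequence along which $\|\Sigma\|/s\to\rho_1$, $\|\Sigma\|_F/s\to\rho_2$, and $A_n^\circ$ converges in distribution to some $(A^{(1)},A^{(2)})$. By Lemma A.5, $A_n$ has the same limit. Put $\varsigma=q(\sqrt{A^{(2)}},\rho_2)$.

If $\rho_1=0$, then (A.3) shows that $A^{(1)}\sim\mathcal N(0,1)$ and $4A^{(2)}-2\rho_2^2=1$. Since $2\rho_2^2\le1$, this gives $\varsigma=1$. If $\rho_1>0$, then $\varsigma\ge\sqrt2\rho_2>0$. In both cases $\varsigma>0$ almost surely.

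*(i)* Let $0<z'<z$. Then
$$\limsup\mathbb P(\underline\theta_n>\theta)\le\mathbb P\big(A^{(1)}\ge z\varsigma+\kappa(z)\rho_1\big)\le\mathbb P\big(A^{(1)}>z'\varsigma+\kappa(z')\rho_1\big)\le1-\Phi(z').$$
The first inequality uses (A.11) and the portmanteau theorem for closed sets. The second uses $\varsigma>0$ and the monotonicity of $\kappa$. The third uses Theorem 4.1 for $Z^\circ$ and the portmanteau theorem for open sets. Now let $z'\uparrow z$.

*(iii)* Since $\|\Sigma\|\asymp\|\Omega\|$, we have $\rho_1=0$. Hence $(\hat T-\theta)/s\to\mathcal N(0,1)$ in distribution and $\hat s/s\to1$ in probability. The fourth moment bound in Lemma A.2 and Lemma A.4 give $\hat\lambda=o_{\mathbb P}(s)$. By Pólya's theorem,
$$\mathbb P(\underline\theta_n>p\Delta)=\Phi\big((\theta-p\Delta)/s-z\big)+o(1). \tag{A.12}$$
These facts prove (iii).

*(iv)* Lemmas A.1 and A.3 give $\pm(\Sigma-\Omega)\preceq o(1)\Omega$. Thus $s/\sigma_n\to1$, and the claim follows from (A.12). ∎

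### A.4 Proof of Proposition 4.3

We keep the notation $f,r,E_i,k_*$ and work directly with the $E_i$. Since $\|\Gamma\|_F\le2\operatorname{tr}\bar\Gamma$, condition (Q1) gives
$$f=O(r/\sqrt n),\qquad f=O(\theta/n),\qquad r=O(\theta/\sqrt n).$$
This proves the two stated relations and shows that $\sigma_n^2\sim4\delta^\top\Omega\delta$.

We have $\mathbb E|E_i|^2\le\operatorname{tr}\bar\Gamma/(b-m)$. Therefore
$$\Xi:=\max_{i,j}|\langle E_i,E_j\rangle|\le\sum_i|E_i|^2=O_{\mathbb P}(K^2\operatorname{tr}\bar\Gamma/n),$$
which is both $o_{\mathbb P}(r)$ and $O_{\mathbb P}(K^2\theta/n)$. Each of $\hat f$, $\hat\lambda$ and $\|\hat G\|_F$ is $O(\Xi)$. By (Q2) and $Kn^{-\gamma}\to0$, we have $\langle\delta,E_i\rangle=B_i+o_{\mathbb P}(r)$ uniformly in $i$, where the $B_i$ are i.i.d. with law $\mathcal N(0,\delta^\top\Gamma_1\delta/(b-m))$.

Hence (A.7) holds for the $E_i$, and so does (A.8). With (A.9) this gives $|\hat k-k_*|=O_{\mathbb P}(1)$ and $\hat f/\hat M=O_{\mathbb P}(K^2/n)$. It follows that $\omega\le\hat w=o_{\mathbb P}(K)$. Thus $(\hat a,\hat c)$ is pure with probability tending to one, and $\hat ab/k_0\to1$ and $\hat cb/(n-k_0)\to1$ in probability.

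By (A.10) and Kolmogorov's maximal inequality,
$$\hat T-\theta=\frac2{K-k_*}\sum_{i=k_*+1}^KB_i-\frac2{k_*}\sum_{i=1}^{k_*}B_i+o_{\mathbb P}(r).$$
Hence $(\hat T-\theta)/\sigma_n\to\mathcal N(0,1)$ in distribution. For pure pairs, $\langle Z,D_i\rangle=\langle\delta,D_i\rangle+O(\Xi)$. The law of large numbers for the outer $B_i$ then gives $\hat N^2/\delta^\top\Omega\delta\to1$ in probability. So $\hat s/\sigma_n\to1$ and $\hat\lambda/\sigma_n\to0$ in probability, and (i)–(iv) follow. ∎

### A.5 Proof of Theorem 4.4

We use the method of mixtures (Ingster and Suslina, 2003). Write $\sigma=\sigma_n(\delta_0)$. Let $Z$ be the sample mean after $k_0$ minus the sample mean up to $k_0$. Under $(0,\delta_0)$ we have $Z\sim\mathcal N(\delta_0,\Omega)$.

For $v\in\mathbb R^p$, consider the parameters
$$\mu=-\Gamma_1v/k_0,\qquad\delta=\delta_0+\Omega v.$$
Their likelihood ratio with respect to $(0,\delta_0)$ is
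$$\exp\big(v^\top(Z-\delta_0)-\tfrac12v^\top\Omega v\big), \tag{A.13}$$
also when the covariances are singular. We will use the bound $|\sigma_n(\delta)-\sigma|\le2|\Omega^{1/2}(\delta-\delta_0)|$.

Suppose that likelihood ratios $\Lambda_n$ of mean one satisfy $\log\Lambda_n\to\mathcal N(-h^2/2,h^2)$ in distribution under $(0,\delta_0)$. For every $y>0$,
$$\mathbb E\varphi_n\Lambda_n\le y\,\mathbb E\varphi_n+1-\mathbb E\min(\Lambda_n,y).$$
Taking $y=e^{hz-h^2/2}$ gives
$$\limsup\mathbb E\varphi_n\Lambda_n\le\Phi(h-z). \tag{A.14}$$

*(b)* Fix $h>t$ and put $u=h/\sigma$, so that $u\|\Omega\|\to0$. Give $v$ the prior $\mathcal N(2u\delta_0,2uI_p)$. Then $\delta\sim\mathcal N(\delta_1,2u\Omega^2)$ with $\delta_1=(I_p+2u\Omega)\delta_0$. Under this prior,
$$\mathbb E|\delta|^2-|\delta_0|^2=u\sigma^2+4u^2\delta_0^\top\Omega^2\delta_0\ge h\sigma,$$
$$\operatorname{Var}|\delta|^2=8u\,\delta_1^\top\Omega^2\delta_1+8u^2\operatorname{tr}\Omega^4=o(\sigma^2),$$
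$$\mathbb E|\Omega^{1/2}(\delta-\delta_0)|^2=4u^2\delta_0^\top\Omega^3\delta_0+2u\operatorname{tr}\Omega^3=o(\sigma^2).$$
Hence the prior probability of $\mathcal A_n(t)$ tends to one.

Use the notation of Section A.1 for $\mathcal N(\delta_0,\Omega)$, and put $x_i=u\lambda_i$. Integrating (A.13) over $v$ gives the mixture likelihood ratio
$$\log\Lambda_n=\sum_i\Big\{\frac{x_i(\chi_i+1+\beta_i^2)}{1+2x_i}-\frac12\log(1+2x_i)-x_i\beta_i^2\Big\}.$$
Since $\max_ix_i\to0$, this equals
$$\sum_i\frac{x_i\chi_i}{1+2x_i}-(1+o(1))\sum_ix_i^2(1+2\beta_i^2).$$
The last sum is $u^2\sigma^2/2=h^2/2$. The first sum differs from $hX/\sigma$ by a centered term with variance at most $4h^2\max_ix_i^2\to0$. By (A.3), $\log\Lambda_n\to\mathcal N(-h^2/2,h^2)$ in distribution. Now (A.14) gives $\limsup\pi_n(t)\le\Phi(h-z)$. Let $h\downarrow t$.

*(a)* Along subsequences with $\|\Omega\|/\sigma\to0$, apply (b) and let $t\downarrow0$. It remains to treat subsequences with $\|\Omega\|\ge\eta\sigma$ for some $\eta>0$.

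Let $u_1$ be a leading unit eigenvector of $\Omega$ with $u_1^\top\delta_0\ge0$. Take $v=hu_1/\|\Omega\|^{1/2}$ with $0<h\le1/4$. Then
$$|\sigma_n(\delta)-\sigma|\le2h\|\Omega\|\le\sigma/2,\qquad|\delta|^2-p\Delta\ge h^2\|\Omega\|\ge h^2\eta\sigma.$$
Thus $(\mu,\delta)\in\mathcal A_n(t_n)$ for large $n$. Since $v^\top\Omega v=h^2$, the bound (A.14) applies to (A.13). Let $h\downarrow0$. ∎

### A.6 Proof of Theorem 4.6

The bounds (A.5) and (A.6) use only (A1). Put $v_\ell^2=\Gamma_{\ell\ell}/d$. Since $d\sim\tau n/(26\log(np))$, condition (4.1) gives $|\delta_\ell|\ge2v_\ell$ on $S$ for large $n$. Since $2dL\le\tau n$, we have $\mathbb EV_i=\delta$.

Define $\tilde V_i$ by replacing each error in $V_i$ with its approximation of lag $d$ from the proof of Lemma A.1. The $\tilde V_i$ are i.i.d. By (A.5) and Markov's inequality,
$$\mathbb P\Big(\max_{i,\ell}|V_{i,\ell}-\tilde V_{i,\ell}|/v_\ell>\tfrac1{10}\Big)\le CpL\Psi_d^4\to0. \tag{A.15}$$

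We claim that $(\tilde V_{1,\ell}-\delta_\ell)/v_\ell$ is asymptotically standard normal, uniformly in $\ell$. Its variance tends to one by (A.5) and (A.6). Replace the lag $d$ by $l=\lfloor d^{1/4}\rfloor$. Cut each of the two half-blocks into pieces of length $\lfloor\sqrt d\rfloor$, and delete the first $l$ terms of each piece and any remainder. By (A.5), these operations cost $O(\Psi_l+d^{-1/8})$ in $L^2$. What is left is a sum of $O(\sqrt d)$ independent centered variables with fourth moments $O(1/d)$. Lyapunov's theorem proves the claim.

We have $\Phi(0.1)<0.55$ and $\Phi(1.9)>0.95$. For large $n$, it follows that:

* if $\ell\notin S$, each of the events $\{\tilde V_{i,\ell}\ge-v_\ell/10\}$ and $\{\tilde V_{i,\ell}\le v_\ell/10\}$ has probability at most $0.55$;
* if $\ell\in S$, the event $\{\operatorname{sign}(\delta_\ell)\tilde V_{i,\ell}>v_\ell/10\}$ has probability at least $0.95$.

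Both bounds are at distance $0.2$ from $3/4$. Hoeffding's inequality and (A.15) give
$$\mathbb P(\hat S\ne S)\le2pe^{-0.08L}+o(1)\le2/n+o(1).$$

On the event $\{\hat S=S\}$, the test (3.2) coincides with the test (2.1) applied to the coordinates in $S$. These coordinates inherit (A1), so Theorem 4.2 gives the remaining assertions. ∎
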